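# The uniform Parshin–Arakelov theorem by Bézout's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaso proved that the number of non-isotrivial families of genus $g\ge2$ curves over a genus $q$ curve with $s$ punctures is bounded in terms of $g,q,s$. We give a short proof, in which the uniformity comes from Riemann–Roch on the base curve and Bézout's theorem in a vector space. The proof does not assume the Parshin–Arakelov finiteness theorem. It gives the bound $C(g)^{2q-2+s}$, and exponential growth is unavoidable. We also recover Caporaso's theorems on rational points and on bases of higher dimension.

## 1. Results and previous work

We work over $\mathbb C$ and fix $g\ge 2$. A *family* is a smooth projective morphism whose fibres are connected curves of genus $g$. It is *isotrivial* if all its fibres are isomorphic. For a smooth connected variety $U$, let $F_g(U)$ be the set of $U$-isomorphism classes of non-isotrivial families over $U$.

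Throughout, $B$ is a smooth connected projective curve of genus $q$, and $S\subset B$ is a set of $s$ points. Put
$$U=B\setminus S,\qquad \chi=\chi(U)=2q-2+s.$$
Thus $\chi$ is minus the Euler characteristic of $U$. If $\chi>0$, then $2q+s\le3\chi$.

**Theorem A.** *There is a constant $C=C(g)$ such that $|F_g(U)|\le C^{\chi}$ whenever $\chi>0$. If $\chi\le0$, then $F_g(U)$ is empty.*

**Theorem B.** *There is a constant $C'=C'(g)$ such that every $X\in F_g(U)$ has at most $(C')^{\chi}$ points over $\mathbb C(B)$.*

**Theorem C.** *Let $V\subset\mathbb P^r$ be a smooth connected projective variety of degree $d$. Let $T\subsetneq V$ be a closed subset whose components of codimension one have total degree at most $s$. Then $|F_g(V\setminus T)|\le C^{d^2+s}$, and every member of $F_g(V\setminus T)$ has at most $(C')^{d^2+s}$ points over $\mathbb C(V)$.*

A relatively minimal fibration over $B$ is determined by its restriction to $U$. So Theorem A contains Caporaso's main theorem [C1, Theorem 3.1]. Theorems B and C give her Theorems 4.2, 3.4 and 4.3.

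### Previous proofs

Parshin [P] and Arakelov [A] proved that $F_g(U)$ is finite. Uniform bounds have been obtained in three ways.

* Caporaso [C1] proves uniform very-ampleness results for stable fibrations. She then builds relative Hom schemes, with a Hilbert scheme as target, over a moduli space of pairs $(B,S)$. She concludes with the Parshin–Arakelov theorem, stable reduction and a uniform de Franchis theorem. The bound is ineffective.
* Heier [H] uses pluricanonical maps of surfaces, estimates for Chow varieties, and rigidity. His bound is explicit and involves iterated exponentials. Kong, Liu and Wang [KLW] record it in 2026 as $\exp\exp O(g(gq+s)^2)$ and set the goal of improving it.
* Kovács and Lieblich [KL] bound deformation types of maps to quite general moduli stacks, using relative Picard stacks, stratifications and a lifting step from the coarse space. Together with rigidity, this gives Caporaso's theorem, again ineffectively. See [S] for a recent extension.

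### What is new

We keep Parshin's division of the problem into boundedness and rigidity. The new step is Lemma 1, which replaces all the parameter spaces above.

The idea is to multiply the target by $\mathbb P^1$. After this, every map of bounded degree from $B$ is given by sections of **one fixed line bundle**. The maps are then described by equations of fixed degree in a vector space whose dimension is given by Riemann–Roch. Bézout's bound depends only on that degree and that dimension, so it is automatically uniform, and $(B,S)$ never has to vary.

The argument uses no Hilbert, Hom, Picard or Chow scheme, no stable curves, no theory of surfaces and no de Franchis theorem. To my knowledge, the singly exponential bound in Theorem A is also new. Unlike Heier, we do not make the dependence on $g$ explicit.

The other two ingredients, Lemmas 2 and 3, are forms of Arakelov's degree inequality and rigidity theorem. Earlier proofs quote such statements, and a reader willing to do the same needs only §2 and §4. We include their short analytic proofs, so that no boundedness or finiteness theorem for families is assumed.

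### What is quoted

Besides textbook results, Theorem A uses three classical facts about moduli spaces.

**(F1) Level structures** [ACG, Ch. XVI]. A level structure on a curve $X$ is a symplectic isomorphism $H_1(X,\mathbb Z/3)\cong(\mathbb Z/3)^{2g}$. Curves of genus $g$ with level structure have no nontrivial automorphisms. They have a fine moduli space $\mathcal M$, which is a smooth variety and an unramified quotient of Teichmüller space.

**(F2) Periods** (Torelli, Satake, Baily; see [BB], [Fr]). Let $\mathfrak H_g$ be the Siegel upper half-space, and let $\mathcal A_g=\mathrm{Sp}_{2g}(\mathbb Z)\backslash\mathfrak H_g$. For a suitable $k>0$, the cusp forms of weight $k$ embed $\mathcal A_g$ as a locally closed subvariety of a projective space. For each such form $\varphi$, the invariant function $|\varphi(\tau)|^2(\det\operatorname{Im}\tau)^k$ is bounded. The period map $j:\mathcal M\to\mathcal A_g$ is a morphism with finite fibres.

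**(F3) Curvature** [Ah], [T], [W]. The Weil–Petersson metric on $\mathcal M$ is Kähler and has negative sectional curvature. Its holomorphic sectional curvature is bounded above by a negative constant.

## 2. The counting lemma

The *degree* of a morphism $U\to\mathbb P^n$ is the degree of the pull-back of $\mathcal O(1)$ under its extension to $B$.

**Lemma 1.** *Let $M\subset\mathbb P^n$ be a locally closed subvariety. There is a constant $c$, depending only on $M\subset\mathbb P^n$, with the following property. For every $(B,S)$ and every integer $d\ge0$, there are at most $c^{\,d+q+s+1}$ morphisms*
$$\Phi_\alpha:Z_\alpha\times U\to M,\qquad Z_\alpha\text{ an irreducible variety},$$
*such that every morphism $U\to M$ of degree at most $d$ equals $\Phi_\alpha(z,\cdot)$ for some $\alpha$ and some $z\in Z_\alpha$.*

*Proof.* Embed $M\times\mathbb P^1$ in $\mathbb P^{2n+1}$ by the Segre map. Choose finitely many forms $F_i,G_j$, all of the same degree $e\ge1$, such that
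$$M\times\mathbb P^1=\{\text{all }F_i=0,\ \text{some }G_j\neq0\}.$$
Fix any line bundle $A$ of degree $d+2q$ on $B$, and put $E=H^0(B,A)^{2n+2}$. By Riemann–Roch,
$$N:=\dim E=(2n+2)(d+q+1).$$
For $u\in E$, the expressions $F_i(u)$ and $G_j(u)$ are sections of $A^e$.

*The parameter spaces.* For each effective divisor $D$ supported on $S$ and of degree at most $e(d+2q)$, put
$$W_D=\{u\in E:\ F_i(u)=0\ \text{ and }\ G_j(u)\in H^0(B,A^e(-D))\ \text{ for all }i,j\}.$$
Let $W_D^\circ\subset W_D$ be the subset on which the $G_j(u)$, viewed as sections of $A^e(-D)$, have no common zero on $B$. It is open because $B$ is complete.

If $u\in W_D^\circ$ and $p\in U$, then some $G_j(u)$ is nonzero at $p$. Hence $u(p)\ne0$ and $[u(p)]\in M\times\mathbb P^1$. Projecting to $M$ gives a morphism $W_D^\circ\times U\to M$. We take the $Z_\alpha$ to be the irreducible components of all the $W_D^\circ$.

*Every map occurs.* Let $f:U\to M$ have degree at most $d$. Its extension to $B$ is given by sections $x_0,\dots,x_n$, without common zero, of a line bundle $L$ of degree at most $d$. The bundle $A\otimes L^{-1}$ has degree at least $2q$, so it is globally generated. It therefore has two sections $y_0,y_1$ without common zero: take any $y_0\ne0$, and choose $y_1$ nonzero at the zeros of $y_0$.

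The products $x_ay_b$ form a vector $u\in E$. It defines the map $(f,[y_0:y_1]):U\to M\times\mathbb P^1$. So all $F_i(u)$ vanish, and the divisor $D$ of common zeros of the $G_j(u)$ is supported on $S$ and has degree at most $\deg A^e$. Then $u\in W_D^\circ$, and $u$ gives the map $f$.

*The count.* The number of divisors $D$ is
$$\binom{e(d+2q)+s}{s}\le 2^{e(d+2q)+s}.$$
Each $W_D$ is cut out in $E\cong\mathbb C^N$ by polynomials of degree $e$, since its defining conditions are linear in $F_i(u)$ and $G_j(u)$.

Such a set has at most $e^N$ irreducible components, whatever the number of equations. To see this standard fact, give an irreducible variety $Y$ the weight $\deg Y\cdot e^{\dim Y}\ge1$, and impose the equations one at a time. By Bézout's theorem, an equation either leaves $Y$ unchanged or replaces it by components of dimension $\dim Y-1$ and total degree at most $e\deg Y$. So the total weight never exceeds its initial value $e^N$.

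The open subset $W_D^\circ$ also has at most $e^N$ components. Thus $c=4^e e^{2n+2}$ works. ∎

## 3. Degree and rigidity

Both lemmas in this section go back to [A], and the methods of proof are standard. For period maps compare [Fa]. For the use of Weil–Petersson curvature see [DW, §5].

**Lemma 2.** *There are an embedding $\mathcal M\subset\mathbb P^n$ and a positive integer $b$, depending only on $g$, with the following property. If $f:U\to\mathcal M$ is a nonconstant morphism, then $\chi>0$ and $\deg f\le b\chi$.*

*Proof.* Embed $\mathcal A_g\subset\mathbb P^r$ as in (F2). By Zariski's main theorem, $\mathcal M$ is open in a variety that is finite over $\mathbb P^r$. On that variety, the pull-back of some $\mathcal O(l)$ is very ample. Use it to embed $\mathcal M$. Then $\deg f=l\delta$, where $\delta=\deg(j\circ f)$, so it suffices to bound $\delta$.

The period matrix gives a nonconstant holomorphic map $\tau:\widetilde U\to\mathfrak H_g$ on the universal cover. Now $\mathfrak H_g$ is isomorphic to a bounded domain. By Liouville's theorem $\widetilde U$ must be the disc, and so $\chi>0$.

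The invariant Kähler form of $\mathfrak H_g$ pulls back to the form
$$\omega=-\tfrac{i}{2\pi}\partial\bar\partial\log\det\operatorname{Im}\tau\ \ge 0$$
on $U$. By the Schwarz lemma, $\omega\le c_0\,dA$, where $dA$ is the hyperbolic area form and $c_0$ depends only on $g$. (Since the disc and $\mathfrak H_g$ are homogeneous, this is just Cauchy's estimate at the origin.) Gauss–Bonnet gives $\int_U\omega\le2\pi c_0\chi$.

Choose a hyperplane of $\mathbb P^r$ that does not contain the image of $B$ and misses the image of $S$. It corresponds to a cusp form $\varphi$ whose pull-back has a zero divisor $H$ of degree exactly $\delta$ on $U$. By (F2), the function
$$v=\log\bigl(|\varphi(\tau)|^2(\det\operatorname{Im}\tau)^k\bigr)$$
is single-valued and bounded above on $U$. It satisfies $\frac{i}{2\pi}\partial\bar\partial v=[H]-k\omega$.

For $p\in S$, choose a local coordinate $z_p$ centred at $p$, and let $m_p(t)$ be the mean of $v$ on the circle $|z_p|=\exp(-t)$. Let $U'$ be the complement in $B$ of small discs $|z_p|<\exp(-t_p)$. Green's formula gives
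$$\delta-k\int_{U'}\omega=\frac12\sum_{p\in S}m_p'(t_p).$$
Each $m_p$ is bounded above, so $\liminf_{t\to\infty}m_p'(t)\le0$. The $t_p$ can be chosen independently, and therefore $\delta\le k\int_U\omega\le2\pi kc_0\chi$. ∎

**Lemma 3.** *Let $Z$ be an irreducible variety and $\Phi:Z\times U\to\mathcal M$ a morphism. If some $\Phi(z,\cdot)$ is nonconstant, then $\Phi(z,\cdot)$ is independent of $z$.*

*Proof.* The smooth points $z$ for which $\Phi(z,\cdot)$ is nonconstant form a dense connected open subset of $Z$. Fix such a point $z$ and put $f=\Phi(z,\cdot)$. Let $\gamma$ be a holomorphic map from the unit disc to $Z$ with $\gamma(0)=z$. It suffices to show that the holomorphic section
$$\xi(p)=\frac{\partial}{\partial t}\Big|_{t=0}\Phi(\gamma(t),p)$$
of $f^*T\mathcal M$ vanishes.

Give $\mathcal M$ the Weil–Petersson metric. By (F3), the Ahlfors–Schwarz lemma applies to the discs $t\mapsto\Phi(\gamma(t),p)$; it does not require the target to be complete. It bounds $|\xi(p)|$ independently of $p$.

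In a local coordinate $w$ on $U$, Bochner's formula reads
$$\partial_w\partial_{\bar w}|\xi|^2=|\nabla_w\xi|^2-R(f',\overline{f'},\xi,\bar\xi).$$
On a Kähler manifold, negative sectional curvature implies negative bisectional curvature. So the right side is nonnegative, and it is positive wherever $f'$ and $\xi$ are both nonzero.

Thus $|\xi|^2$ is bounded and subharmonic on $U$. It extends subharmonically to the compact curve $B$, so it is constant. The right side of Bochner's formula therefore vanishes. Hence $\xi=0$ wherever $f'\neq0$, and so everywhere. ∎

## 4. Proof of Theorem A

First we count nonconstant morphisms $U\to\mathcal M$. By Lemma 2 there are none if $\chi\le0$, and otherwise they have degree at most $b\chi$. Apply Lemma 1 with $d=b\chi$. By Lemma 3, each $\Phi_\alpha$ supplies at most one nonconstant morphism. Since $d+q+s+1\le(b+4)\chi$, we get
$$\#\{\text{nonconstant morphisms }U\to\mathcal M\}\le c_1^{\chi},\qquad c_1=c^{\,b+4}.\tag{1}$$

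Now let $X\to U$ be a family, and put $G=\mathrm{Sp}_{2g}(\mathbb Z/3)$. The level structures on the fibres form an étale $G$-cover $P\to U$, possibly disconnected. The pull-back $X_P$ has a tautological level structure, so it is classified by a $G$-equivariant morphism $h:P\to\mathcal M$.

The pair $(P,h)$ determines $X$. Indeed, suppose $X'$ gives the same pair. By (F1) there is a unique isomorphism $X_P\cong X'_P$ respecting level structures. By uniqueness it commutes with $G$, so it descends to $U$.

Choose one cover $P$ in each isomorphism class of $G$-covers, and one connected component $P_0$ of each. Being equivariant, $h$ is determined by $h|_{P_0}$. This restriction is nonconstant if $X$ is non-isotrivial. We obtain an injection
$$F_g(U)\hookrightarrow\{(P,f):\ f:P_0\to\mathcal M\text{ nonconstant}\}.\tag{2}$$

The curve $P_0$ is an étale cover of $U$ of some degree $m\le|G|$, so $\chi(P_0)=m\chi$. If $\chi\le0$, the right side of (2) is therefore empty. Suppose $\chi>0$. Since $\pi_1(U)$ is generated by $2q+s\le3\chi$ elements, there are at most $|G|^{3\chi}$ covers $P$. Applying (1) to each $P_0$ gives
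$$|F_g(U)|\le\bigl(|G|^3c_1^{|G|}\bigr)^{\chi}.\qquad∎$$

**Exponential growth is necessary.** We adapt an example of de Jong from [C2, §2]. Let $s\ge2g+2$ and $U=\mathbb A^1\setminus\{a_1,\dots,a_{s-1}\}$, with coordinate $t$. For each $I\subset\{2g+2,\dots,s-1\}$, consider the non-isotrivial family
$$y^2=(x-t)\prod_{i=1}^{2g+1}(x-a_i)\prod_{i\in I}(t-a_i).$$
For $i\ge2g+2$, its monodromy on $H_1$ around $a_i$ is $-1$ if $i\in I$, and is trivial otherwise. So these families are distinct, and $|F_g(U)|\ge2^{s-2g-2}=2^{\chi-2g}$.

## 5. Proof of Theorem B

We use the Kodaira–Parshin construction [P] in topological form (compare [M]). Over an affine curve it needs no base change.

Remove a point from $U$ if necessary, so that $\pi_1(U)$ is free. This increases $\chi$ by at most one. By properness, the points of $X$ over $\mathbb C(B)$ are the sections $\sigma:U\to X$.

Fix a section $\sigma$. The fibre bundle $X\setminus\sigma(U)\to U$ gives an exact sequence
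$$1\to\Pi\to\pi_1(X\setminus\sigma(U))\to\pi_1(U)\to1,$$
which splits because $\pi_1(U)$ is free. Here $\Pi$ is free on $a_1,b_1,\dots,a_g,b_g$, and the loop around the puncture is $\ell=\prod[a_i,b_i]$.

Let $\Pi_0$ be the intersection of the kernels of all homomorphisms from $\Pi$ to the symmetric group $\mathfrak S_3$. It is a characteristic subgroup of finite index. It does not contain $\ell$, since we may send $a_1,b_1$ to noncommuting elements and the other generators to $1$.

The subgroup $\Pi_0\rtimes\pi_1(U)$ defines a finite cover of $X\setminus\sigma(U)$, which is algebraic by the Riemann existence theorem. Let $Y^\sigma$ be the normalization of $X$ in this cover. Take local coordinates $(w,z)$ on $X$, with $w$ a coordinate on $U$ and $\sigma(U)=\{z=0\}$. In them, $Y^\sigma\to X$ has the form $(w,z)\mapsto(w,z^m)$, where $m>1$ is the order of $\ell$ in $\Pi/\Pi_0$.

Hence $Y^\sigma\to U$ is smooth and projective. Each $Y^\sigma_p\to X_p$ is a connected Galois cover with group $\Pi/\Pi_0$, branched exactly over $\sigma(p)$. The genus $g'\geq2$ of $Y^\sigma_p$ depends only on $g$.

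The pointed curve $(X_p,\sigma(p))$ is thus the quotient of $Y_p^\sigma$ by a group of automorphisms, marked at its unique branch point. By Hurwitz's bound, $Y^\sigma_p$ has at most $\nu=2^{84(g'-1)}$ groups of automorphisms. So $Y^\sigma_p$ determines the isomorphism class of $(X_p,\sigma(p))$ up to $\nu$ possibilities. This has two consequences.

1. The family $Y^\sigma$ is non-isotrivial. Otherwise the moduli map of $X$ would have finite image, and so would be constant.
2. At most $84(g-1)\nu$ sections give the same element of $F_{g'}(U)$. Indeed, given finitely many such sections, choose $p$ at which their values are distinct. These values lie in at most $\nu$ orbits of $\operatorname{Aut}(X_p)$.

By Theorem A in genus $g'$, the number of sections is at most $84(g-1)\nu\,C(g')^{\chi+1}$. Since $\chi\ge1$, this proves Theorem B. ∎

## 6. Proof of Theorem C

Put $V^\circ=V\setminus T$; we may assume $\dim V\ge1$. Let $B=V\cap\Lambda$, where $\Lambda$ is a general linear space of codimension $\dim V-1$, and put $U=B\setminus T$. General linear sections have the following properties.

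(i) The curve $B$ is smooth and connected, has genus at most $(d-1)(d-2)/2$, and meets $T$ in at most $s$ points. Hence $\chi(U)\le d^2+s$.

(ii) The map $\pi_1(U)\to\pi_1(V^\circ)$ is surjective [FL, Theorem 1.1].

(iii) Given dense open subsets of $V^\circ$ and of $V^\circ\times V^\circ$, for general $\Lambda$ they meet $U$ and $U\times U$ respectively. This holds because the variety of triples $(\Lambda,x,y)$, with $x\ne y$ in $\Lambda\cap V^\circ$, is irreducible and dominates both the Grassmannian and $V^\circ\times V^\circ$.

The construction of the injection (2) works over any smooth connected base. Take finitely many distinct elements of $F_g(V^\circ)$, with their pairs $(P,f)$, and then choose $\Lambda$ general. By (ii), distinct covers $P$ remain non-isomorphic over $U$, and each $P_0$ remains connected. By (iii), distinct maps $f$ remain distinct, and the families remain non-isotrivial. So the restricted pairs are distinct members of the set counted in §4. By (i), there are at most $C^{d^2+s}$ of them.

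Similarly, take finitely many distinct rational sections of some $X\in F_g(V^\circ)$. By (iii), for general $\Lambda$ they restrict to distinct rational sections of the non-isotrivial family $X|_U$. By Theorem B, there are at most $(C')^{d^2+s}$ of them. ∎

Finally, suppose that $K_V$ is ample with Hilbert polynomial $h$, that $m=\dim V$, and that $K_V^{m-1}\cdot T\le s$. By Matsusaka's theorem [Ma], $aK_V$ is very ample for some $a$ depending only on $h$. In this embedding, $V$ has degree $a^mK_V^m$, which depends only on $h$, and the divisorial part of $T$ has degree at most $a^{m-1}s$. Theorem C then bounds both the families and their rational points in terms of $(g,h,s)$. As in [C1], this gives Theorems 3.4 and 4.3 there.

## References

[A] S. Ju. Arakelov, *Families of algebraic curves with fixed degeneracies*, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

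[Ah] L. Ahlfors, *Some remarks on Teichmüller's space of Riemann surfaces*, Ann. of Math. 74 (1961).

[BB] W. Baily, A. Borel, *Compactification of arithmetic quotients of bounded symmetric domains*, Ann. of Math. 84 (1966).

[C1] L. Caporaso, *On certain uniformity properties of curves over function fields*, Compositio Math. 130 (2002); arXiv:math/9906156.

[C2] L. Caporaso, *Remarks about uniform boundedness of rational points over function fields*, Trans. Amer. Math. Soc. 355 (2003); arXiv:math/0004078.

[DW] G. Daskalopoulos, R. Wentworth, *Harmonic maps and Teichmüller theory*, arXiv:math/0604403.

[Fa] G. Faltings, *Arakelov's theorem for abelian varieties*, Invent. Math. 73 (1983).

[FL] W. Fulton, R. Lazarsfeld, *Connectivity and its applications in algebraic geometry*, in Lecture Notes in Math. 862, Springer, 1981.

[Fr] E. Freitag, *Siegelsche Modulfunktionen*, Springer, 1983.

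[H] G. Heier, *Uniformly effective Shafarevich conjecture on families of hyperbolic curves over a curve with prescribed degeneracy locus*, J. Math. Pures Appl. 83 (2004); arXiv:math/0311085.

[KL] S. Kovács, M. Lieblich, *Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture*, Ann. of Math. 172 (2010); arXiv:math/0611672.

[KLW] Q. Kong, X.-L. Liu, J. Wang, *Asymptotic counting of singular fibers of genus $g$*, arXiv:2609.15149.

[M] C. McMullen, *From dynamics on surfaces to rational points on curves*, Bull. Amer. Math. Soc. 37 (2000).

[Ma] T. Matsusaka, *Polarized varieties with a given Hilbert polynomial*, Amer. J. Math. 94 (1972).

[P] A. N. Parshin, *Algebraic curves over function fields I*, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968).

[S] J. Shentu, *Geometric Shafarevich boundedness conjecture for families of polarized varieties*, arXiv:2605.09847.

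[T] A. Tromba, *On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichmüller space with respect to its Weil–Petersson metric*, Manuscripta Math. 56 (1986).

[W] S. Wolpert, *Chern forms and the Riemann tensor for the moduli space of curves*, Invent. Math. 85 (1986).
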